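\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\SBR}{\textsc{SBR}}
\newcommand{\MCC}[1]{\textsc{MCC}$_{#1}$}
\DeclareMathOperator{\nxt}{next}
\DeclareMathOperator{\prv}{prev}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Open problem}

\title{Sorting by reversals in subexponential time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{Sorting by Reversals}, or \SBR, we are given an unsigned permutation of length $n$ and an integer $k$, and we ask whether the permutation can be sorted by reversing at most $k$ of its segments, one after another. The problem is NP-complete, and the known exact algorithms take time exponential in $n$ or in~$k$.

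We show that \SBR{} can be solved deterministically in polynomial space and in time $2^{O(k\log\log k/\sqrt{\log k})}+n^{O(1)}$. In particular, the reversal distance is computable in time $2^{o(n)}$. We reduce \SBR{} to the sparse Boolean constraint satisfaction problems that are solved by the recent refutations of the exponential time hypothesis. The reduction certifies the number of cycles of the breakpoint graph with $O(n\log\log n)$ bits, and it accounts for hurdles by a circuit of linear size.

The same certificate gives subexponential algorithms for the double-cut-and-join distance of circular genomes with boundedly many copies of each gene, and for the genus of graphs of bounded degree.
\end{abstract}

\section{Introduction}

\emph{Sorting by Reversals}, or \SBR, is a classical problem of comparative genomics. A \emph{reversal} of a permutation $\pi=\pi_1\dotsb\pi_n$ replaces a segment $\pi_i\dotsb\pi_j$ by $\pi_j\dotsb\pi_i$. The \emph{reversal distance} $d(\pi)$ is the least number of reversals that transform $\pi$ into the identity. Given $\pi$ and $k$, the task is to decide whether $d(\pi)\le k$. The problem goes back to Watterson et al.~\cite{WEHM}, and its algorithmic study to Kececioglu and Sankoff~\cite{KS} and to Bafna and Pevzner~\cite{BP}.

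Hannenhalli and Pevzner~\cite{HP} found a polynomial algorithm for the signed variant, in which each entry has a sign that is flipped whenever the entry is reversed. The unsigned problem is harder. Caprara~\cite{Caprara} proved it NP-complete, and Berman and Karpinski~\cite{BK} proved it APX-hard. It can be approximated within a factor of $11/8$~\cite{BHK}.

Trying all choices of signs solves \SBR{} in time $2^nn^{O(1)}$. Hannenhalli and Pevzner~\cite{HPcut} showed that it is enough to try the signs of the entries that lie between two breakpoints. There are fewer than $2k$ such entries in a positive instance, which gives time $4^kn^{O(1)}$. We are not aware of any earlier algorithm that is subexponential in $n$ or in~$k$.

\paragraph*{Subexponential algorithms}
As long as the exponential time hypothesis~\cite{IP} was believed, there was little reason to expect one. The hypothesis was refuted in October 2026, independently in~\cite{OpenAI} and~\cite{Claude}. We now know that a sparse Boolean constraint satisfaction problem (CSP) with $M$ variables can be solved in time $2^{O(M/\sqrt{\log M})}$; the precise statement is Theorem~\ref{thm-csp} below.

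This speedup does not pass to a problem automatically, since a reduction that enlarges the instance by a factor of $\sqrt{\log n}$ already cancels it. Sufficiently economical reductions have been found for Hamiltonicity and for set cover with small sets by Koana, Kumabe and Nederlof~\cite{KKN}, for bandwidth and pathwidth by Tan~\cite{Tan}, and for several parameterized problems~\cite{FS,KPSXZ}.

We show that \SBR{} is subexponential as well, even in the parameter~$k$. Our main result, Theorem~\ref{thm-main}, gives deterministic polynomial-space algorithms that
\begin{itemize}
\item compute $d(\pi)$ in time $2^{O(n\log\log n/\sqrt{\log n})}$, and
\item decide whether $d(\pi)\le k$ in time $2^{O(k\log\log k/\sqrt{\log k})}+n^{O(1)}$.
\end{itemize}
Both bounds rely on Theorem~\ref{thm-csp}, which we use as a black box. They are asymptotic, and we make no claim of practical efficiency.

\paragraph*{Cycles and hurdles}
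Once the signs are chosen, the distance is given by the formula $n+1-c+h+f$ of Hannenhalli and Pevzner. Here $c$ counts the cycles of the breakpoint graph, and $h+f$ is a correction caused by configurations called hurdles. The signs take only $n$ bits, so the difficulty lies in checking the formula. The obvious certificate for $c$ labels every vertex by its cycle. This takes $\Theta(n\log n)$ bits and leads to an algorithm slower than trying all signs.

Our main technical result, Theorem~\ref{thm-mcc}, replaces these labels by $O(n\log\log n)$ bits. It applies to any cycle cover of a digraph of bounded degree that is selected by a circuit of linear size. The term $h+f$ also depends on the signs, and must be optimized together with~$c$. We show that for fixed $\pi$ it is governed by an outerplanar graph that does not depend on the signs, and can therefore be checked by such a circuit.

The closest earlier work is~\cite{KKN} and~\cite{Tan}. The Hamiltonicity algorithm of~\cite{KKN} deals with covers by a single cycle, whereas we need to control an arbitrary number of cycles. From~\cite[Lemma~4.5]{KKN} we take the device of cutting the ground set into blocks and guessing how many objects each pair of blocks shares. Naming a vertex by its rank among the vertices close to another one is used in~\cite{Tan}. The contraction of cycles in rounds comes from parallel list ranking~\cite{CV}.

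\section{Preliminaries}

We write $[n]=\{1,\dotsc,n\}$, and logarithms are binary. We put
\[
\lambda(x)=\frac{x\log\log x}{\sqrt{\log x}}\quad\text{for }x\ge4,
\]
and $\lambda(x)=1$ for $x<4$. Circuits are Boolean and have fan-in at most two. The \emph{size} of a circuit is its number of gates, including the inputs. We use the standard fact that $t$ bits can be counted, with the result in binary, by a circuit of size $O(t)$.

We regard a perfect matching as an involution without fixed points. An alternating cycle of two such matchings splits into two cycles of their product, one for each direction of traversal. This gives the following.

\begin{observation}\label{obs-match}
Let $\alpha$ and $\beta$ be perfect matchings on the same set. If the multigraph $\alpha\cup\beta$ has $c$ cycles, then the permutation $\beta\alpha$ has $2c$ cycles.
\end{observation}

\subsection{Reversal distance}

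We extend a permutation $\pi$ of $[n]$ by $\pi_0=0$ and $\pi_{n+1}=n+1$. These two entries are never moved. A \emph{breakpoint} is an index $i\in\{0,\dotsc,n\}$ with $|\pi_{i+1}-\pi_i|\ne1$. The breakpoints divide $\pi_1\dotsb\pi_n$ into monotone segments called \emph{strips}. A reversal \emph{cuts} a strip if it contains some, but not all, of its entries. The next theorem was conjectured in~\cite{KS}; see also~\cite{FG}.

\begin{theorem}[Hannenhalli and Pevzner~\cite{HPcut}]\label{thm-strips}
A permutation $\pi$ with $\pi_1\ne1$ and $\pi_n\ne n$ has a shortest sorting sequence that cuts no strip of $\pi$ with three or more entries.
\end{theorem}

A \emph{signing} of $\pi$ is a sequence $\sigma$ with $\sigma_i=\pm\pi_i$, in which $\sigma_0$ and $\sigma_{n+1}$ count as positive. Let $d_\pm(\sigma)$ be the least number of reversals that transform $\sigma$ into the positive identity, where a reversal also flips the signs in its segment. Then
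\begin{equation}\label{eq-signs}
d(\pi)=\min\{d_\pm(\sigma)\mid \sigma\text{ is a signing of }\pi\}.
\end{equation}
Indeed, a sequence that sorts $\sigma$ also sorts $\pi$. Conversely, a sequence that sorts $\pi$ sorts the signing whose negative entries are those reversed an odd number of times.

The \emph{breakpoint graph} of $\sigma$ has $2n+2$ vertices, called \emph{ends}. They are $0^+$, $(n+1)^-$, and $a^-,a^+$ for $a\in[n]$. A positive entry $a$ has left end $a^-$ and right end $a^+$, and for a negative entry the two are exchanged. The \emph{grey} matching $\gamma$ joins $a^+$ to $(a+1)^-$ for $0\le a\le n$. The \emph{black} matching $\beta_\sigma$ consists of the edges $e_0,\dotsc,e_n$, where $e_i$ joins the right end of $\sigma_i$ to the left end of $\sigma_{i+1}$. Let $c(\sigma)$ be the number of cycles of $\gamma\cup\beta_\sigma$.

Consider an interval of positions $[i,j]$ with $0\le i<j\le n+1$, such that $\pi_i,\dotsc,\pi_j$ are exactly the integers between $\pi_i$ and $\pi_j$ inclusive, in some order. We call it \emph{rising} if $\pi_i<\pi_j$, and \emph{falling} otherwise. These two notions depend only on~$\pi$. The following ones depend on~$\sigma$.
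\begin{itemize}
\item An interval $[i,j]$ is \emph{framed} if it is rising and $\sigma_i,\sigma_j$ are both positive, or it is falling and they are both negative.
\item A \emph{component} is a framed interval that is not the union of two shorter framed intervals. The edge $e_l$ \emph{belongs} to the smallest component containing both $l$ and $l+1$.
\item A component $[i,j]$ is \emph{unoriented} if $j>i+1$, and $\sigma_l$ and $\sigma_{l+1}$ have the same sign for every edge $e_l$ that belongs to it.
\item Arrange the edges that belong to unoriented components on a circle, in the order of their indices. A \emph{hurdle} is an unoriented component whose edges are consecutive on this circle.
\item A hurdle is a \emph{superhurdle} if removing its edges from the circle makes the edges of some unoriented non-hurdle consecutive.
\end{itemize}
Let $h(\sigma)$ be the number of hurdles. Put $f(\sigma)=1$ if this number is odd and all the hurdles are superhurdles, and $f(\sigma)=0$ otherwise.

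\begin{theorem}[Hannenhalli and Pevzner~\cite{HP}]\label{thm-hp}
Every signed permutation $\sigma$ of length $n$ satisfies $d_\pm(\sigma)=n+1-c(\sigma)+h(\sigma)+f(\sigma)$.
\end{theorem}

We have used the description of hurdles from Kaplan, Shamir and Tarjan~\cite{KST}, and the description of components by framed intervals from Bergeron, Mixtacki and Stoye~\cite{BMS}.

\subsection{Constraints and circuits}

A \emph{Boolean CSP} consists of Boolean variables and of constraints. A constraint is a predicate on a nonempty set of variables, called its \emph{scope}. The following consequence of the refutations is stated in~\cite[Theorem~2.2]{KKN}, where it is derived from~\cite[Theorem~D.1]{OpenAI}.

\begin{theorem}[\cite{OpenAI,Claude,KKN}]\label{thm-csp}
Consider Boolean CSPs with $M\ge2$ variables in which every scope has size at most $M^{9/10}$, the sizes of the scopes sum to $O(M)$, and every constraint can be evaluated in time $M^{O(1)}$. Their satisfiability can be decided deterministically in time $2^{O(M/\sqrt{\log M})}$ and space $M^{O(1)}$.
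\end{theorem}

We also need Courcelle's theorem on monadic second-order (MSO) logic in its circuit form. The circuit simulates a finite tree automaton on a tree decomposition, with a constant number of gates for each node.

\begin{theorem}[\cite{Courcelle,ALS}; see also~\cite{ABS}]\label{thm-mso}
Fix an MSO formula $\varphi(X_1,\dotsc,X_t)$ over a finite relational signature. Given a structure with $n$ elements whose Gaifman graph has treewidth at most two, one can construct in polynomial time a circuit of size $O(n)$ that decides $\varphi(X_1,\dotsc,X_t)$ from the characteristic vectors of the sets $X_1,\dotsc,X_t$.
\end{theorem}

\section{Marked cycle covers}

This section proves our main technical result and gives two immediate applications. The result concerns the following problem, which we call \emph{Marked Cycle Cover} and denote by \MCC{\Delta}.

An instance consists of a digraph $D=(V,E)$ and a circuit $C$. The digraph may have loops, has no parallel arcs, and has all in-degrees and out-degrees at most~$\Delta$. The inputs of $C$ include a variable $y_e$ for each arc $e$ and a variable $z_v$ for each vertex~$v$. An assignment to the inputs is a \emph{solution} if
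\begin{itemize}
\item $C$ outputs $1$,
\item the arcs with $y_e=1$ are the pairs $(v,\rho(v))$ of a permutation $\rho$ of $V$, and
\item the set $Z=\{v\mid z_v=1\}$ contains exactly one vertex of each cycle of~$\rho$.
\end{itemize}
In a solution, $|Z|$ is the number of cycles of $\rho$, so the circuit can impose conditions on this number. We let $N$ denote the size of $C$. Note that $|V|\le N$.

\begin{theorem}\label{thm-mcc}
For every fixed $\Delta$, one can decide whether an instance of \MCC{\Delta} has a solution deterministically in time $2^{O(\lambda(N))}$ and polynomial space.
\end{theorem}

\subsection{Overview of the proof of Theorem~\ref{thm-mcc}}

We verify the condition on $Z$ by contracting the cycles of~$\rho$. In each round, some vertices are removed, no two of them consecutive, and the two neighbours of each removed vertex become linked to each other. In the end only the vertices of $Z$ should remain, each linked to itself.

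We cut $V$ into about $N^{1/4}$ blocks, and let one constraint simulate the contraction for the vertices of one block. When a link joins two blocks, the two constraints must exchange information about it. Writing down the names of the vertices involved would cost $\log N$ bits per link. We avoid this cost in two ways.

First, a link does not have to be named at all. Place the current links in a square array of cells, according to the blocks of their tail and their head. The two constraints that share a cell both know the list of its links, so a link is identified by its rank in that list. There are few cells, and we can afford to guess their sizes.

Second, the links of round $i$ join vertices at distance at most $2^i$ in~$D$. A new neighbour can therefore be described, relative to the old one, by $O(\min\{2^i,\log N\})$ bits. Round $i$ has only $O(N/2^i)$ links. Each of the first $\log\log N$ rounds thus costs $O(N)$ bits, and so do all the later rounds together.

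\subsection{Details of the reduction}

We may assume that $N$ exceeds a suitable constant. Fix a linear order on $V$. Partition $V$ into nonempty \emph{blocks} $V_1,\dotsc,V_K$ of size at most $\lceil N^{3/4}\rceil$, where $K\le\lceil N^{1/4}\rceil$. Put $R=\lceil\log N\rceil$. The rounds are numbered $0,\dotsc,R-1$.

\subsubsection{Contractions and codes}

Let $\rho$ be a permutation of $V$, and let $J\subseteq V$. For $v\in J$, let $\rho_J(v)$ be the first vertex of $J$ in the sequence $\rho(v),\rho^2(v),\dotsc$. Then $\rho_J$ is a permutation of~$J$. A \emph{link} of $J$ is a pair $(v,\rho_J(v))$ with $\rho_J(v)\ne v$. The next observation follows directly from these definitions.

\begin{observation}\label{obs-contract}
Suppose that $J$ meets every cycle of $\rho$, and that $X\subseteq J$ satisfies $X\cap\rho_J(X)=\emptyset$. Then $J'=J\setminus X$ meets every cycle of $\rho$. For $v\in J'$ and $\epsilon\in\{1,-1\}$, we have
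\[
\rho_{J'}^{\epsilon}(v)=
\begin{cases}
\rho_J^{\epsilon}(v)&\text{if }\rho_J^{\epsilon}(v)\notin X,\\
\rho_J^{2\epsilon}(v)&\text{otherwise.}
\end{cases}
\]
\end{observation}

Let $B_i(v)$ be the set of vertices at distance at most $2^i$ from $v$ in the underlying undirected graph of~$D$. Then $|B_i(v)|\le 2^{b_i}$, where
\[
b_i=\left\lceil\log\min\{N,(2\Delta+1)^{2^i}\}\right\rceil .
\]
For $w\in B_i(v)$, the \emph{$i$-code of $w$ at $v$} is the number of vertices of $B_i(v)$ that precede $w$, written with $b_i$ bits. Encoding and decoding take polynomial time, since $D$ is known. We have
\begin{equation}\label{eq-sum}
\sum_{i=0}^{R-1}\frac{b_i+1}{2^i}=O(\log\log N).
\end{equation}
Indeed, each of the $O(\log\log N)$ terms with $2^i\le\log N$ is $O(1)$. The other terms are $O(2^{-i}\log N)$, and their sum is $O(1)$.

\subsubsection{Profiles and records}

A \emph{profile} is an array $m$ of nonnegative integers $m_{i,a,b}$, indexed by a round $i$ and by $a,b\in[K]$, such that for all $i$ and $a$,
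\begin{equation}\label{eq-profile}
\sum_{a',b}m_{i,a',b}\le\frac{2N}{2^i},\qquad
\sum_{b}m_{i,a,b}\le|V_a|,\qquad
\sum_{b}m_{i,b,a}\le|V_a|.
\end{equation}
The entry $m_{i,a,b}$ is our guess for the number of links from $V_a$ to $V_b$ in round~$i$. There are at most $(N+1)^{RK^2}=2^{O(\sqrt N\log^2N)}$ profiles.

For each profile $m$ we construct a Boolean CSP $I(m)$. It has one variable for each gate of $C$, including the inputs. In addition, for each triple $(i,a,b)$ it has a \emph{cell}, which is a sequence of $m_{i,a,b}$ \emph{records}. A record of round $i$ is a tuple $(p,q,\xi,\eta)$ of $2+2b_i$ variables, where $p$ and $q$ are single bits and $\xi$ and $\eta$ are strings of $b_i$ bits.

The intended contents of the record of a link $(u,v)$ are as follows.
\begin{itemize}
\item The bits $p$ and $q$ say whether $u$ and $v$, respectively, are removed in this round.
\item The string $\xi$ is the $i$-code at $u$ of the current predecessor of~$u$.
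\item The string $\eta$ is the $i$-code at $v$ of the current successor of~$v$.
\end{itemize}
The record does not contain the names of $u$ and~$v$.

\subsubsection{The constraints}

For each non-input gate of $C$, a constraint on at most three variables says that the gate is evaluated correctly. Another constraint says that the output is~$1$.

For each $a\in[K]$, there is one further constraint $\Gamma_a$. Its scope consists of the variables $z_v$ with $v\in V_a$, the variables $y_e$ of the arcs incident with $V_a$, and all the cells $(i,a,b)$ and $(i,b,a)$. The constraint holds if the following procedure accepts.

\subparagraph{Initialization.}
Reject unless each $v\in V_a$ has exactly one outgoing arc and exactly one incoming arc with $y_e=1$. Let $\nxt(v)$ and $\prv(v)$ be the other ends of these two arcs, and put $A=V_a$.

\subparagraph{Round $i$, for $i=0,\dotsc,R-1$.}
Call $v\in A$ \emph{live} if $\nxt(v)\ne v$ at the start of the round.
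\begin{enumerate}
\item For each $b\in[K]$, form two lists and sort them lexicographically. The \emph{outgoing list} contains the pairs $(v,\nxt(v))$ with $v$ live and $\nxt(v)\in V_b$. The \emph{incoming list} contains the pairs $(\prv(v),v)$ with $v$ live and $\prv(v)\in V_b$. Reject unless their lengths are $m_{i,a,b}$ and $m_{i,b,a}$, respectively. Match the outgoing list, in order, with the records of the cell $(i,a,b)$, and the incoming list with those of the cell $(i,b,a)$.

Each live $v$ now has an \emph{outgoing record} $(p,q,\xi,\eta)$ and an \emph{incoming record} $(p',q',\xi',\eta')$.

\item Reject unless every live $v$ satisfies all of the following: $p=q'$; $(p,q)\ne(1,1)$; $\xi$ is the $i$-code of $\prv(v)$ at $v$; and $\eta'$ is the $i$-code of $\nxt(v)$ at~$v$.

\item Update every live $v$. If $p=1$, remove $v$ from $A$. Otherwise, make the following two changes, rejecting if a required vertex does not exist.
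\begin{itemize}
\item If $q=1$, replace $\nxt(v)$ by the vertex whose $i$-code at $\nxt(v)$ is~$\eta$.
\item If $p'=1$, replace $\prv(v)$ by the vertex whose $i$-code at $\prv(v)$ is~$\xi'$.
\end{itemize}
\end{enumerate}

\subparagraph{Termination.}
Accept if $A=\{v\in V_a\mid z_v=1\}$ and $\nxt(v)=v$ for all $v\in A$. Otherwise reject.

\subsection{Correctness}

We show that $(D,C)$ has a solution if and only if $I(m)$ is satisfiable for some profile~$m$. We view the $K$ procedures as running side by side. Given a permutation $\rho$, we say that they \emph{represent} a set $J\subseteq V$ if the procedure of $\Gamma_a$ has $A=J\cap V_a$ for each $a$, and $\nxt(v)=\rho_J(v)$ and $\prv(v)=\rho_J^{-1}(v)$ for all $v\in J$.

Suppose that the procedures represent $J$ at the start of round~$i$. The outgoing list formed by $\Gamma_a$ for $b$ then consists of the links of $J$ from $V_a$ to $V_b$. So does the incoming list formed by $\Gamma_b$ for $a$, and the two lists are sorted in the same way. This gives the property on which both directions rest.

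\begin{observation}\label{obs-shared}
Suppose that the procedures represent $J$ at the start of a round, and that none of them rejects in Step~1. Then for every link $(u,v)$ of $J$, the outgoing record of $u$ is the incoming record of~$v$.
\end{observation}

\subparagraph{The ``if'' part.}
Take a satisfying assignment of $I(m)$. The circuit outputs $1$, and by the initial tests the selected arcs form a permutation~$\rho$. We claim that after any number of rounds, the procedures represent a set that meets every cycle of~$\rho$. Initially they represent~$V$.

Suppose that they represent such a set $J$ at the start of round~$i$. Let $X$ be the set of live vertices whose outgoing record has $p=1$. Consider a link $(u,v)$ of $J$, and let $(p,q,\xi,\eta)$ be the record that $u$ and $v$ share by Observation~\ref{obs-shared}.
\begin{itemize}
\item By the definition of $X$, we have $p=1$ if and only if $u\in X$.
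\item By the first test of Step~2 at $v$, we have $q=1$ if and only if $v\in X$.
\item By the second test at $u$, the vertices $u$ and $v$ are not both in~$X$.
\item By the third test at $u$, the string $\xi$ is the $i$-code of $\rho_J^{-1}(u)$ at~$u$.
\item By the fourth test at $v$, the string $\eta$ is the $i$-code of $\rho_J(v)$ at~$v$.
\end{itemize}
Since $X$ contains no fixed point of $\rho_J$, it follows that $X\cap\rho_J(X)=\emptyset$. Step~3 removes $X$ and performs exactly the update of Observation~\ref{obs-contract}. Hence the procedures represent $J\setminus X$ after the round, and this set meets every cycle. This proves the claim.

By the final tests, the last set represented is $Z$, and $\rho_Z$ is the identity. So $Z$ meets every cycle of $\rho$ exactly once, and we have a solution.

\subparagraph{The ``only if'' part.}
Take a solution, with permutation $\rho$ and marked set~$Z$. Write each cycle of $\rho$ as $v_0,\dotsc,v_{\ell-1}$, where $v_0\in Z$ and $v_j=\rho^j(v_0)$. For $0\le i\le R$, let $J_i$ consist of the vertices $v_j$ with $j$ divisible by $2^i$, taken over all the cycles. Then $J_0=V$, and $J_R=Z$ because $2^R\ge N$.

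The set $X_i=J_i\setminus J_{i+1}$ consists of the vertices whose index is an odd multiple of $2^i$. The successor in $J_i$ of such a vertex has an index that is an even multiple of $2^i$, possibly~$0$. Therefore $X_i\cap\rho_{J_i}(X_i)=\emptyset$.

Let $m_{i,a,b}$ be the number of links of $J_i$ from $V_a$ to~$V_b$. A cycle of length $\ell\le2^i$ contains no link of $J_i$, and a longer one contains $\lceil\ell/2^i\rceil\le2\ell/2^i$ links. Every vertex is the tail of at most one link and the head of at most one link. Thus $m$ satisfies~\eqref{eq-profile}.

Each link of $J_i$ joins two vertices at distance at most $2^i$ in $D$, so all the codes in its intended record exist. Fill the cell $(i,a,b)$ with the intended records of its links, in lexicographic order, with $X_i$ as the removed set. Give each gate of $C$ its value in the solution.

If the procedures represent $J_i$ at the start of round $i$, then Step~1 succeeds and matches each link with its intended record. The tests of Step~2 hold. By Observation~\ref{obs-contract}, the procedures represent $J_{i+1}$ after Step~3. By induction they end by representing $Z$, and they all accept. Hence $I(m)$ is satisfiable.

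\subparagraph{Running time.}
By~\eqref{eq-sum} and~\eqref{eq-profile}, the number of variables of $I(m)$ is at most
\[
N+\sum_{i=0}^{R-1}\frac{2N}{2^i}(2+2b_i)=O(N\log\log N).
\]
Add unconstrained variables, if necessary, so that their number is $M=\Theta(N\log\log N)$ with $M\ge N$. By the last two inequalities in~\eqref{eq-profile}, the scope of $\Gamma_a$ has size at most
\[
(2\Delta+1)|V_a|+2R\,|V_a|\,(2+2\lceil\log N\rceil)=O(N^{3/4}\log^2N),
\]
which is less than $M^{9/10}$ for large~$N$. Every variable lies in the scopes of at most two of the constraints $\Gamma_a$, and the gate constraints have total size $O(N)$. So the sizes of the scopes sum to $O(M)$. All the constraints can be evaluated in polynomial time.

Theorem~\ref{thm-csp} therefore decides $I(m)$ in time $2^{O(M/\sqrt{\log M})}=2^{O(\lambda(N))}$ and polynomial space. We process the $2^{O(\sqrt N\log^2N)}$ profiles one at a time, which stays within the same bounds. Theorem~\ref{thm-mcc} follows.

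\subsection{Consequences}

Before turning to reversals, we give two applications in which only cycles need to be counted.

Consider two genomes that consist of circular chromosomes and have $n$ gene copies each. Assume that each gene has the same number of copies in both, and that this number is at most~$r$. Each copy has two ends, and the adjacencies of the two genomes form perfect matchings $\alpha$ and $\beta$ on their respective sets of ends.

An \emph{identification} is a bijection $\mu$ from the ends of the first genome to those of the second that maps each copy onto a copy of the same gene. If the genomes are signed, $\mu$ must also preserve the orientation of each copy. For fixed $\mu$, the \emph{double-cut-and-join (DCJ) distance} equals $n-c$, where $c$ is the number of cycles of $\alpha\cup\mu^{-1}\beta\mu$~\cite{YAF}. The DCJ distance of the two genomes is the minimum of this value over all identifications.

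\begin{corollary}
For fixed $r$, the DCJ distance of two such genomes, signed or unsigned, can be computed deterministically in time $2^{O(\lambda(n))}$ and polynomial space.
\end{corollary}
\begin{proof}
By Observation~\ref{obs-match}, we need to maximize the number of cycles of $\rho=\mu^{-1}\beta\mu\alpha$. There are at most $2r$ candidates for the image of an end under $\mu$, and likewise under $\mu^{-1}$. The possible pairs $(x,\rho(x))$ thus form a digraph with in-degrees and out-degrees at most $4r^2$. An identification is described by $O(1)$ bits per gene, and whether $\rho(x)=x'$ depends only on the bits of the genes containing $\alpha(x)$ and~$x'$. A circuit of size $O(n)$ can check these bits against the arc variables and compare $|Z|$ with a threshold. Apply Theorem~\ref{thm-mcc} to each threshold.
\end{proof}

The second application concerns the orientable genus, which is NP-hard to compute even for cubic graphs~\cite{Thomassen}.

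\begin{corollary}
For fixed $\Delta$, the orientable genus of a connected graph with $n$ vertices and maximum degree at most $\Delta$ can be computed deterministically in time $2^{O(\lambda(n))}$ and polynomial space.
\end{corollary}
\begin{proof}
A cellular orientable embedding is described by a cyclic permutation $\tau_v$ of the neighbours of each vertex $v$, which takes $O(1)$ bits per vertex. Its faces are the cycles of the permutation $\rho(u,v)=(v,\tau_v(u))$ of the directed edges. By Euler's formula, the genus is attained by maximizing their number~\cite{MT}. Each directed edge has at most $\Delta$ possible successors and at most $\Delta$ possible predecessors, so Theorem~\ref{thm-mcc} applies as in the previous proof.
\end{proof}

\section{Algorithm for reversal distance}

We now prove the main result.

\begin{theorem}\label{thm-main}
Let $\pi$ be a permutation of length $n$. The distance $d(\pi)$ can be computed in time $2^{O(\lambda(n))}$. Given $k$, one can decide whether $d(\pi)\le k$, and if so find a sorting sequence of length at most $k$, in time $2^{O(\lambda(k))}+n^{O(1)}$. Both algorithms are deterministic and use polynomial space.
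\end{theorem}

The step that remains is to express $h+f$ by a circuit of linear size. The components vary with the signing, but they are all assembled from one fixed family of intervals.

For each position $i$ at which some rising interval starts, take the shortest such interval $[i,j]$ and draw an \emph{up arc} from $i$ to~$j$. Define \emph{down arcs} in the same way from the falling intervals. Let $\mathcal S_\pi$ be the structure on $\{0,\dotsc,n+1\}$ with three binary relations: the successor relation, the up arcs and the down arcs. It can be computed in polynomial time.

\begin{lemma}\label{lem-structure}
The following hold for every permutation $\pi$.
\begin{enumerate}
\item[(a)] If $[i,j]$ and $[i,l]$ are rising and $j<l$, then $[j,l]$ is rising. The same holds for falling intervals.
\item[(b)] An interval $[i,l]$ is rising if and only if a path of up arcs leads from $i$ to $l$. The same holds for falling intervals and down arcs.
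\item[(c)] The Gaifman graph of $\mathcal S_\pi$ is outerplanar, and so has treewidth at most two.
\end{enumerate}
\end{lemma}
\begin{proof}
We treat rising intervals. The arguments for falling intervals are obtained by reversing the order of the values.

For (a), the positions $i,\dotsc,j$ carry the values from $\pi_i$ to $\pi_j$, and the positions $i,\dotsc,l$ carry those from $\pi_i$ to~$\pi_l$. Hence the positions $j,\dotsc,l$ carry the values from $\pi_j$ to $\pi_l$, and $\pi_j<\pi_l$.

For (b), if $[i,j]$ and $[j,l]$ are rising, then so is $[i,l]$. Thus a path of up arcs yields a rising interval. Conversely, let $[i,l]$ be rising. The up arc from $i$ ends at some $j\le l$. If $j<l$, then $[j,l]$ is rising by (a), and we continue by induction.

For (c), it suffices to show that there are no two arcs $(i,j)$ and $(i',j')$ with $i<i'<j<j'$. Suppose that there are. The position $i'$ is interior to the first interval, and $j$ is interior to the second. So $\pi_{i'}<\pi_j$ holds if and only if the first arc is an up arc, and also if and only if the second one is. The two arcs are therefore of the same kind, say up arcs, and
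\[
\pi_i<\pi_{i'}<\pi_j<\pi_{j'}.
\]
The values at positions $i,\dotsc,i'-1$ lie in $[\pi_i,\pi_j]$ and outside $[\pi_{i'},\pi_{j'}]$, hence in $[\pi_i,\pi_{i'})$. Conversely, every value in $[\pi_i,\pi_{i'})$ occurs at a position in $[i,j]$ and outside $[i',j']$, hence at one of $i,\dotsc,i'-1$. So $[i,i']$ is rising, contrary to the choice of $[i,j]$ as the shortest rising interval starting at~$i$.
\end{proof}

\begin{lemma}\label{lem-hurdles}
Given $\pi$, one can construct in polynomial time a circuit of size $O(n)$ with the following property. Its inputs describe three sets of positions $S$, $U$ and $W$. It accepts only if $S$ is the set of negative positions of a signing $\sigma$ and $|U|+|W|=h(\sigma)+f(\sigma)$. For each signing, it accepts the corresponding set $S$ together with some $U$ and~$W$.
\end{lemma}
\begin{proof}
Consider the following conditions.
\begin{itemize}
\item The set $S$ contains neither $0$ nor $n+1$, and so determines a signing~$\sigma$.
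\item The set $U$ consists of the left endpoints of the hurdles of~$\sigma$.
\item We have $W=\{0\}$ if $f(\sigma)=1$, and $W=\emptyset$ otherwise.
\end{itemize}
Two framed intervals with the same left endpoint $i$ are both rising or both falling, according to the sign of~$\sigma_i$. By Lemma~\ref{lem-structure}(a), the longer one is then a union of two shorter framed intervals. So distinct components have distinct left endpoints, and the conditions imply $|U|+|W|=h(\sigma)+f(\sigma)$.

We check that the conditions are expressed over $\mathcal S_\pi$ by an MSO formula that does not depend on~$\pi$. Reachability along a relation is MSO-definable. This gives the order of the positions and, by Lemma~\ref{lem-structure}(b), the predicates ``$[i,j]$ is rising'' and ``$[i,j]$ is falling''.

Represent an interval by its two endpoints, and the edge $e_l$ by the position~$l$. The definitions of a framed interval, a component, an edge belonging to a component, and an unoriented component are then first-order statements about these predicates and~$S$.

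Let $P$ be a set of edges arranged on a circle in the order of their indices. A subset $Q\subseteq P$ is consecutive if and only if there are no four edges of $P$, with increasing indices, that lie alternately inside and outside~$Q$. This makes hurdles and superhurdles definable. Finally, the parity of $|U|$ is MSO-definable with the help of the order, so $f(\sigma)$ is definable too.

The circuit is now provided by Lemma~\ref{lem-structure}(c) and Theorem~\ref{thm-mso}.
\end{proof}

To obtain a bound in terms of $k$, we use a known consequence of Theorem~\ref{thm-strips}, whose short proof we include.

\begin{lemma}\label{lem-kernel}
Given $\pi$ and $k$, one can in polynomial time either conclude that $d(\pi)>k$, or find a permutation of length at most $6k$ with the same reversal distance.
\end{lemma}
\begin{proof}
Deleting an entry and renumbering the others never increases the distance, since a sorting sequence can be restricted to the remaining entries. Deleting a first entry equal to $1$, or a last entry equal to $n$, clearly does not decrease it either. We repeat these deletions as long as possible. If nothing remains, we are done.

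Now suppose that a strip has at least four entries, and delete one of its interior entries~$x$. The rest of the strip is a strip of the new permutation with at least three entries. By Theorem~\ref{thm-strips}, some shortest sorting sequence of the new permutation does not cut it. If we put $x$ back between its two neighbours, the same sequence sorts the original permutation. So the distance is unchanged, and we may assume that every strip has at most three entries.

A reversal removes at most two breakpoints. If there are more than $2k$ breakpoints, then $d(\pi)>k$. Otherwise there are fewer than $2k$ strips, and the length is at most $6k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Since $d(\pi)\le n$, we may assume that $k\le n$. We first reduce the question whether $d(\pi)\le k$ to an instance $(D,C)$ of \MCC{4} with $N=O(n)$.

The vertices of $D$ are the $2n+2$ ends. Call two ends \emph{neighbouring} if they are ends of entries at consecutive positions of~$\pi$. For each ordered pair $(x,x')$ of neighbouring ends, $D$ has the arc $(x,\gamma(x'))$. Distinct pairs give distinct arcs, because $\gamma$ is a bijection. Every end is neighbouring with at most four others, so all in-degrees and out-degrees are at most four. For every signing $\sigma$, the permutation $\gamma\beta_\sigma$ uses only arcs of~$D$.

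Besides the variables $y_e$ and $z_v$, the circuit $C$ has inputs for the sets $S$, $U$ and $W$ of Lemma~\ref{lem-hurdles}. It checks three conditions.
\begin{enumerate}
\item The circuit of Lemma~\ref{lem-hurdles} accepts $(S,U,W)$. Let $\sigma$ be the signing given by~$S$.
\item The variable of the arc $(x,\gamma(x'))$ equals $1$ if and only if $xx'$ is a black edge of~$\sigma$.
\item The inequality $|Z|\ge2(n+1+|U|+|W|-k)$ holds.
\end{enumerate}
Whether $xx'$ is a black edge depends on the signs of just two entries. Each of the three conditions can thus be checked with $O(n)$ gates.

In a solution, the second condition forces $\rho=\gamma\beta_\sigma$, so $|Z|=2c(\sigma)$ by Observation~\ref{obs-match}. The first and third conditions then give
\[
n+1-c(\sigma)+h(\sigma)+f(\sigma)\le k.
\]
Conversely, any signing that satisfies this inequality extends to a solution: take $U$ and $W$ from Lemma~\ref{lem-hurdles}, select the arcs of $\gamma\beta_\sigma$, and mark one vertex in each of its cycles. By~\eqref{eq-signs} and Theorem~\ref{thm-hp}, a solution exists if and only if $d(\pi)\le k$.

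Theorem~\ref{thm-mcc} decides this in time $2^{O(\lambda(n))}$ and polynomial space. Trying all $k\le n$ computes $d(\pi)$. If we apply Lemma~\ref{lem-kernel} first, the decision takes time $2^{O(\lambda(k))}+n^{O(1)}$.

To find a sorting sequence of an unsorted permutation with $d(\pi)\le k$, try all $O(n^2)$ reversals, choose one after which the distance is at most $k-1$, and repeat. This multiplies the running time by a polynomial in~$n$. The inequality $st\le s^2+t^2$ brings the bound back to the form $2^{O(\lambda(k))}+n^{O(1)}$.
\end{proof}

\section{Open problems}

Our bounds exceed that of Theorem~\ref{thm-csp} by a factor of $\log\log n$ in the exponent. The factor comes from the first $\log\log N$ rounds of the contraction, each of which needs a linear number of bits. We do not know whether it can be avoided.

\begin{problem}
Can \MCC{\Delta}, or at least \SBR, be solved in time $2^{O(N/\sqrt{\log N})}$, where $N$ is the size of the circuit or the length of the permutation, respectively?
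\end{problem}

Our proof also depends on the formula of Hannenhalli and Pevzner, which lets us search through signings instead of sequences of operations. No comparable formula is known for transpositions or for prefix reversals, and both of these sorting problems are NP-hard~\cite{BFRt,BFRp}.

\begin{problem}
Can the transposition distance or the prefix reversal distance of a permutation of length $n$ be computed in time $2^{o(n)}$, or at least in time $2^{O(n)}$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{ABS} A.~Amarilli, P.~Bourhis and P.~Senellart. Provenance circuits for trees and treelike instances. In \emph{ICALP}, 2015.

\bibitem{ALS} S.~Arnborg, J.~Lagergren and D.~Seese. Easy problems for tree-decomposable graphs. \emph{J. Algorithms} 12:308--340, 1991.

\bibitem{BP} V.~Bafna and P.~A. Pevzner. Genome rearrangements and sorting by reversals. \emph{SIAM J. Comput.} 25:272--289, 1996.

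\bibitem{BMS} A.~Bergeron, J.~Mixtacki and J.~Stoye. The inversion distance problem. In O.~Gascuel, editor, \emph{Mathematics of Evolution and Phylogeny}. Oxford University Press, 2005.

\bibitem{BHK} P.~Berman, S.~Hannenhalli and M.~Karpinski. 1.375-approximation algorithm for sorting by reversals. In \emph{ESA}, 2002.

\bibitem{BK} P.~Berman and M.~Karpinski. On some tighter inapproximability results. In \emph{ICALP}, 1999.

\bibitem{BFRt} L.~Bulteau, G.~Fertin and I.~Rusu. Sorting by transpositions is difficult. \emph{SIAM J. Discrete Math.} 26:1148--1180, 2012.

\bibitem{BFRp} L.~Bulteau, G.~Fertin and I.~Rusu. Pancake flipping is hard. \emph{J. Comput. Syst. Sci.} 81:1556--1574, 2015.

\bibitem{Caprara} A.~Caprara. Sorting permutations by reversals and Eulerian cycle decompositions. \emph{SIAM J. Discrete Math.} 12:91--110, 1999.

\bibitem{Claude} Claude (Anthropic). A $2^{o(n)}$ time algorithm for 3-SAT. Preprint, October 2026. \url{https://hexagonmath.org/pdf/2610.00577}.

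\bibitem{CV} R.~Cole and U.~Vishkin. Deterministic coin tossing with applications to optimal parallel list ranking. \emph{Inform. Control} 70:32--53, 1986.

\bibitem{Courcelle} B.~Courcelle. The monadic second-order logic of graphs I: Recognizable sets of finite graphs. \emph{Inform. Comput.} 85:12--75, 1990.

\bibitem{FS} A.~Firbas and M.~Sorge. Cluster editing in subexponential fixed-parameter time. arXiv:2611.27956, 2026.

\bibitem{FG} F.~V. Fomin and P.~A. Golovach. Kernelization of Whitney switches. arXiv:2006.13684, 2020.

\bibitem{HPcut} S.~Hannenhalli and P.~A. Pevzner. To cut\dots{} or not to cut (applications of comparative physical maps in molecular evolution). In \emph{SODA}, pages 304--313, 1996.

\bibitem{HP} S.~Hannenhalli and P.~A. Pevzner. Transforming cabbage into turnip: polynomial algorithm for sorting signed permutations by reversals. \emph{J. ACM} 46:1--27, 1999.

\bibitem{IP} R.~Impagliazzo and R.~Paturi. On the complexity of $k$-SAT. \emph{J. Comput. Syst. Sci.} 62:367--375, 2001.

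\bibitem{KST} H.~Kaplan, R.~Shamir and R.~E. Tarjan. A faster and simpler algorithm for sorting signed permutations by reversals. \emph{SIAM J. Comput.} 29:880--892, 2000.

\bibitem{KS} J.~Kececioglu and D.~Sankoff. Exact and approximation algorithms for sorting by reversals, with application to genome rearrangement. \emph{Algorithmica} 13:180--210, 1995.

\bibitem{KKN} T.~Koana, S.~Kumabe and J.~Nederlof. Subexponential-time algorithms for $k$-Set Cover and Hamiltonicity via containers. arXiv:2612.05927, 2026.

\bibitem{KPSXZ} M.~Kundu, F.~Panolan, S.~Saurabh, J.~Xue and M.~Zehavi. After ETH: Foundations of subexponential parameterized algorithms. arXiv:2612.03668, 2026.

\bibitem{MT} B.~Mohar and C.~Thomassen. \emph{Graphs on Surfaces}. Johns Hopkins University Press, 2001.

\bibitem{OpenAI} OpenAI. The exponential time hypothesis is false. Preprint, October 2026. \url{https://github.com/openai/math}.

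\bibitem{Tan} J.~Tan. Subexponential algorithms for vertex-ordering problems. arXiv:2612.48266.

\bibitem{Thomassen} C.~Thomassen. The genus problem for cubic graphs. \emph{J. Combin. Theory Ser. B} 69:52--58, 1997.

\bibitem{WEHM} G.~A. Watterson, W.~J. Ewens, T.~E. Hall and A.~Morgan. The chromosome inversion problem. \emph{J. Theoret. Biol.} 99:1--7, 1982.

\bibitem{YAF} S.~Yancopoulos, O.~Attie and R.~Friedberg. Efficient sorting of genomic permutations by translocation, inversion and block interchange. \emph{Bioinformatics} 21:3340--3346, 2005.

\end{thebibliography}

\end{document}
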